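\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{The Polytopal Gromov Norm of the Product of Two Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the polytopal Gromov norm of the product of an $m$-gon and an $n$-gon, and the size of its smallest triangulation, are both equal to $\frac{13}{4}mn+O(m+n)$. The best previous lower bound had leading coefficient $25/8$, and the smallest known triangulations had leading coefficient $7/2$. Our lower bound comes from an explicit cocycle, and our triangulations work for every pair of convex polygons.
\end{abstract}

\maketitle

\section{Introduction}

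The \emph{Gromov norm} $\|M\|$ of a closed oriented manifold measures how many simplices, counted with real weights, are needed to represent its fundamental class \cite{Gr}. Similar quantities bound the size of triangulations of polytopes, as Sleator, Tarjan and Thurston \cite{STT} showed in dimension three. Bowen, De Loera, Develin and Santos \cite{BDDS} used this relation in the opposite direction. They defined the \emph{polytopal Gromov norm} $\|P\|$ of a convex polytope and proved, for surfaces of genera $g,h\ge2$, that
\begin{equation}\label{eq:surfaces}
\frac{\|\Sigma_g\times\Sigma_h\|}{(g-1)(h-1)}\le 16\lim_{m,n\to\infty}\frac{\|P(m,n)\|}{mn},
\end{equation}
where $P(m,n)$ is the product of a convex $m$-gon and a convex $n$-gon. (The equality claimed in the printed version was withdrawn in an erratum.) Bucher-Karlsson \cite{BK1} then showed that the left-hand side equals $24$. The right-hand side remained unknown, as did the asymptotic behavior of $T(m,n)$, the least number of $4$-simplices in a triangulation of $P(m,n)$ without new vertices. In this paper we determine both.

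In Sections \ref{sec:square} and \ref{sec:small} we construct small triangulations:

\begin{thm}\label{thm:upper}
There is an absolute constant $c$ such that, for every choice of the two convex polygons,
\begin{align}
T(m,m)&\le \frac{13}{4}m^2-9m &&\text{if $m$ is a multiple of $4$,}\label{eq:square}\\
T(m,n)&\le \frac{13}{4}mn+c(m+n) &&\text{for all $m,n\ge3$.}\label{eq:general}
\end{align}
\end{thm}

In Section \ref{sec:lower} we show that the leading term cannot be lowered, even by chains with real coefficients:

\begin{thm}\label{thm:lower}
For all $m,n\ge4$,
\[
\|P(m,n)\|\ge \frac{13}{4}mn-\frac{21}{4}(m+n)+6 .
\]
\end{thm}

Since $\|P(m,n)\|\le T(m,n)$, the two theorems give our main result.

\begin{cor}\label{cor:main}
Both $\|P(m,n)\|$ and $T(m,n)$ are equal to $\frac{13}{4}mn+O(m+n)$, uniformly for $m,n\ge4$. In particular, the right-hand side of \eqref{eq:surfaces} is exactly $52$.
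\end{cor}

We now describe what was known before. The lower bound in \cite{BDDS} is $2mn-\frac83(m+n)$. Bucher-Karlsson \cite{BK2} raised it to $\frac{25}{8}mn-5(m+n)+6$; we quote this from the erratum to \cite{BDDS}. Theorem \ref{thm:lower} is stronger for all $m,n\ge4$ except $m=n=4$, where both bounds give the true value $16$. It is also exact for $m=n=6$: a triangulation with $60$ simplices is reported in \cite[Table 1]{BDDS}, so $\|P(6,6)\|=T(6,6)=60$.

In the other direction, the smallest known triangulations for large even $m$ and $n$ had $\frac72mn-6(m+n)+8$ simplices \cite{BDDS}. For the norm, the bound $\|P(m,m)\|\le\frac{13}{4}m^2-\frac{19}{2}m$ for even $m$ is stated in \cite[Theorem 1.4]{BDDS}. It is derived from a ``binary cover'', which is not a triangulation. We show in Remark \ref{rem:cover} that for large $m$ this cover cannot be oriented so as to represent the fundamental class. Thus Theorem \ref{thm:upper} also supplies a proof of the upper bound $52$ in Corollary \ref{cor:main}.

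Both of our proofs build on this earlier work. Most simplices in Section \ref{sec:square} have the same shapes as those of the binary cover in \cite{BDDS}. What is new is their arrangement along two diagonals of the grid of vertices, which makes them fit into a triangulation. The cocycle $V$ of Section \ref{sec:norm} is Bucher-Karlsson's, and she first applied it to $P(m,n)$ in \cite{BK2}. We add to it correction terms that detect the boundary of the polytope.

\section{Polytopal Gromov norm and the volume cocycle}\label{sec:norm}

\begin{defi}[\cite{BDDS}]
The \emph{polytopal Gromov norm} $\|P\|$ of a convex polytope $P$ is the infimum of $\sum|r_i|$ over all real chains $\sum r_i\sigma_i$ of affine simplices in $P$ that represent the fundamental class of $(P,\partial P)$.
\end{defi}

From now on $P=P(m,n)$. Label the vertices of the two polygons counterclockwise by $\Z_m$ and $\Z_n$. The vertex $(x,y)$ of $P$ lies in \emph{column} $x$ and \emph{row} $y$. A set of vertices lies in a facet if and only if it is contained in two adjacent rows or in two adjacent columns.

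We write $[v_0,\dots,v_k]$ for an oriented simplex spanned by vertices of $P$. This symbol is alternating, so it is zero when a vertex is repeated. The join is denoted by $*$. A \emph{relative cocycle} is an alternating real function $\phi$ of five vertices that satisfies $\delta\phi=0$ and vanishes whenever the five vertices lie in a facet.

\begin{lem}\label{lem:duality}
Let $\phi$ be a relative cocycle. Its sum $\phi[P]$ over the positively oriented simplices of a triangulation does not depend on the triangulation, and $\phi[P]\le\|P\|\max|\phi|$.
\end{lem}

\begin{proof}
Assign to each point of $P$ a vertex of the smallest face containing it. Composing with this assignment extends $\phi$ to a cocycle on all affine $4$-simplices, with the same maximum. An affine simplex in $\partial P$ lies in a facet, so the extension vanishes on it. Hence $\phi[P]$ is the value of the extension on any chain representing the fundamental class.
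\end{proof}

Let $o(a,b,c)\in\{1,-1,0\}$ be the cyclic orientation of three residues; it is zero when two of them are equal. For vertices $v_k=(x_k,y_k)$, put $X_{abc}=o(x_a,x_b,x_c)$ and $Y_{abc}=o(y_a,y_b,y_c)$. Both satisfy the cocycle identity
\begin{equation}\label{eq:cocycle}
X_{123}-X_{023}+X_{013}-X_{012}=0.
\end{equation}
Define
\begin{equation}\label{eq:V}
\begin{split}
V(v_0,\dots,v_4)={}&X_{012}Y_{034}-X_{013}Y_{024}+X_{014}Y_{023}\\
&+X_{023}Y_{014}-X_{024}Y_{013}+X_{034}Y_{012}.
\end{split}
\end{equation}
By \eqref{eq:cocycle}, $X$ and $Y$ define constant $2$-forms on the abstract simplex spanned by all the vertices of $P$, and $V$ is the evaluation of their wedge product. So $V$ is an alternating cocycle. On a facet either $X$ or $Y$ vanishes, so $V$ is a relative cocycle. It equals $6\Theta$ in the notation of \cite{BK1}.

If we replace $X_{abc}$ and $Y_{abc}$ by twice the signed areas of the corresponding triangles, which have the same signs, then \eqref{eq:V} becomes the Laplace expansion of $\det(v_1-v_0,\dots,v_4-v_0)$. Note also that $V$ is symmetric in rows and columns, so each statement below has a transposed version.

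\begin{lem}\label{lem:V}
\begin{enumerate}
\item[(a)] If $y_0=y_1$, then $V=X_{012}Y_{034}-X_{013}Y_{024}+X_{014}Y_{023}$.
\item[(b)] If $y_0=y_1=y_2$, then $V=X_{012}Y_{034}$.
\item[(c)] If $y_0=y_1$ and $y_2=y_3$, then $V=(X_{012}-X_{013})Y_{024}$.
\item[(d)] In all cases $|V|\le4$.
\item[(e)] $V[P]=6(m-2)(n-2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (a)--(c) are immediate. In (d) we may assume by (a) that the columns are distinct, and then order the vertices so that $X_{0ab}=1$ for $0<a<b$. By \eqref{eq:cocycle}, $V=Y_{234}+Y_{014}-Y_{013}+Y_{012}$.

For (e), triangulate both polygons and order their vertices linearly. Cut each product of two triangles into the six simplices given by the monotone paths in its $3\times3$ grid. We call the result a \emph{staircase triangulation}. On a product of two triangles $V$ is the normalized volume, so it is $1$ on each of these simplices.
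\end{proof}

Call an oriented $4$-simplex \emph{positive} if its determinant is positive for every choice of the two convex polygons.

\begin{lem}\label{lem:positive}
The simplex $[v_0,\dots,v_4]$ is positive in each of these cases:
\begin{enumerate}
\item[(a)] $V=1$, and three vertices share a row or a column;
\item[(b)] $V\ge2$, and two vertices share a row or a column;
\item[(c)] the columns are distinct and in the cyclic order $x_0,x_1,x_4,x_3,x_2$, and the rows are distinct and in the cyclic order $y_0,y_4,y_2,y_1,y_3$.
\end{enumerate}
\end{lem}

\begin{proof}
In cases (a) and (b), the formula of Lemma \ref{lem:V}(b) or (a), respectively, has a positive term and no negative term. The same is then true of the Laplace expansion.

In case (c), an affine dependence among the $v_k$ would be an affine dependence among the vertices of each of two convex pentagons. It would have at least two coefficients of each sign, so one sign would occur exactly twice. The two indices with that sign would span a diagonal in both pentagons. But the diagonals of one pentagon are the sides of the other. Hence the determinant never vanishes.

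The terms of \eqref{eq:V} are $-1,1,1,1,1,1$. Move the vertex $x_0$ of the first pentagon towards the midpoint of its neighbors $x_1$ and $x_2$. The first term of the Laplace expansion tends to zero and the last does not, so the determinant is positive.
\end{proof}

\section{A Triangulation of $P(m,m)$ with $\frac{13m^2}{4}-9m$ Simplices}\label{sec:square}

Let $m$ be a multiple of $4$. For $x\in\Z_m$, let $|x|\in\{0,\dots,m/2\}$ be its distance to $0$. The two diagonals $|x|=|y|$ cut the grid of vertices into two regions. Each region has its own \emph{apexes}, $a_i$ in column $i$ and $b_j$ in row $j$:
\begin{align*}
\Omega_1&=\{|x|>|y|\}: & a_i&=(i,i), & b_j&=(-j,j);\\
\Omega_2&=\{|x|<|y|\}: & a_i&=(i,-i), & b_j&=(j,j).
\end{align*}
The map $\iota(x,y)=(-x,-y)$ preserves each region and its apexes. The map $s(x,y)=(y,x)$ exchanges the regions, and exchanges row apexes with column apexes. Both maps send positive simplices to positive simplices.

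Fix an odd $k$ with $0<k<m/2$, and write
\[
u_x=(x,k),\qquad d_\pm=(k\pm1,k\pm1),\qquad f_\pm=(-k\mp1,k\pm1).
\]
Thus $b_{k\pm1}$ is $f_\pm$ in $\Omega_1$ and $d_\pm$ in $\Omega_2$. We define a chain $z_k$ in three steps.

\begin{enumerate}
\item[(1)] For each even $i$, put $h_i=[u_{i-1},u_{i+1}]$ and $p_\pm=(i,k\pm1)$. Let $a=a_i$ and $b_\pm=b_{k\pm1}$ be the apexes of the region containing $u_i$. Take the \emph{corner simplex} $h_i*[u_i,p_-,p_+]$ and the chain $h_i*L_i$, where
\[
L_i=[a,p_+,p_-]+[a,p_-,b_-]+[a,b_-,b_+]+[a,b_+,p_+].
\]

\item[(2)] For $i=k+1$ and $i=-k+1$, change the first vertex of the term $h_i*[a,b_-,b_+]$ from $u_{\pm k}$ to $u_{\mp k}$. These two terms become
\[
[u_{-k},u_{k+2}]*[d_+,f_-,f_+]\quad\text{and}\quad[u_k,u_{-k+2}]*[f_-,d_-,d_+].
\]
The first is zero if $k=m/2-1$, and the second is zero if $k=1$.

\item[(3)] The chords $[u_k,u_{-k+2}]$ and $[u_{-k},u_{k+2}]$ cut the polygon with vertices $u_x$, $x$ odd, into three pieces. Their vertices have indices
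\[
(-k+2,\dots,k),\qquad(k,\ k+2,\ -k,\ -k+2),\qquad(k+2,\dots,m-k).
\]
The first piece is a point if $k=1$, and the last is a point if $k=m/2-1$. Triangulate each piece and orient the triangles counterclockwise. Join the triangles of the three pieces with $[d_+,d_-]$, $[d_+,f_-]$ and $[f_+,f_-]$, respectively.
\end{enumerate}

Next, let $v=(x,y)$ have both coordinates odd and $|x|\ne|y|$. With the apexes $a_\pm=a_{x\pm1}$ and $b_\pm=b_{y\pm1}$ of the region containing $v$, put
\[
\Lambda_v=[a_+,a_-,b_-,b_+],\qquad G_v=v*\Lambda_v .
\]
Note that $G_{sv}=sG_v$. Finally, define
\[
z'=\sum_k(z_k+\iota z_k),\qquad z=z'+sz'+\sum_vG_v .
\]

\begin{lem}\label{lem:cycle}
Every tetrahedron of $\partial z$ lies in a facet of $P(m,m)$.
\end{lem}

\begin{proof}
We compute modulo tetrahedra that lie in facets. First consider the tetrahedra of $\partial z_k$ with at least two vertices in row $k$. In step (1) we have
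\[
\partial\bigl([u_i,p_-,p_+]+L_i\bigr)=[u_i,p_-]+[p_-,b_-]+[b_-,b_+]+[b_+,p_+]+[p_+,u_i].
\]
After joining with $h_i$, every term except the middle one lies in two adjacent rows. In step (3), a triangle of row $k$ joined with one vertex lies in two adjacent rows, and the contributions of the diagonals inside a piece cancel. What remains is the join of each edge below with the two chains next to it:
\[
\begin{array}{l|l|l}
\text{edge}&\text{from (1) and (2)}&\text{from (3)}\\ \hline
h_i,\ i\ne\pm k+1&[b_-,b_+]&[b_+,b_-]\\
h_{k+1},\ h_{-k+1}&-[d_+,f_-]&[d_+,f_-]\\
{[u_{-k},u_{k+2}]}&[f_-,f_+]+[d_+,f_-]&[f_+,f_-]-[d_+,f_-]\\
{[u_k,u_{-k+2}]}&[d_-,d_+]+[d_+,f_-]&[d_+,d_-]-[d_+,f_-]
\end{array}
\]
Each line adds up to zero.

Hence $\partial z'=\sum_v v*W_v$, where $v$ runs over the vertices with both coordinates odd. For $v$ in row $k$, the chain $W_v$ consists of the triangles joined in (1) and (2) to an edge ending at $v$, minus those joined to an edge starting at $v$. We omit the triangles $[u_i,p_-,p_+]$ and $[a,p_+,p_-]$, because their joins with $v$ lie in two adjacent columns.

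Suppose that $v=(x,y)$ is not on a diagonal. Its four neighbors lie in the same region as $v$, and step (2) does not affect $W_v$. Write $p_{\epsilon\eta}=(x+\epsilon,y+\eta)$ for $\epsilon,\eta=\pm1$. If $y=k$, then $W_v$ comes from $L_{x-1}-L_{x+1}$ and equals
\[
\sum_{\epsilon,\eta}\epsilon\eta\,[a_\epsilon,p_{\epsilon\eta},b_\eta]-(a_+-a_-)*[b_-,b_+].
\]
This formula is equivariant under $\iota$, so it also holds for $y=-k$. The contribution of $sz'$ at $v$ is the same expression with the roles of $a$ and $b$ exchanged. The two sums over $\epsilon,\eta$ cancel, leaving
\[
-(a_+-a_-)*[b_-,b_+]-(b_+-b_-)*[a_-,a_+]=\partial\Lambda_v .
\]
Since $\partial G_v=\Lambda_v-v*\partial\Lambda_v$, only $\Lambda_v$ survives.

The map $v=(x,y)\mapsto v^*=(-y,x)$ is a bijection from $\Omega_1$ to $\Omega_2$. The apexes of $v^*$ are $a^*_\pm=b_\mp$ and $b^*_\pm=a_\pm$. So $\Lambda_{v^*}=-\Lambda_v$, and these tetrahedra cancel in pairs.

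It remains to treat the vertices on the diagonals. By the symmetry $\iota$, it is enough to consider $u_k$ and $u_{-k}$. For $v=u_k$, put $q=(k+1,k-1)$. Then
\begin{align*}
W_v&=[sf_-,d_-,d_+]+[sf_-,d_+,sq]-[d_+,q,f_-]-[f_-,d_-,d_+]\\
&=(s-1)\bigl([f_-,d_-,d_+]+[f_-,d_+,q]\bigr).
\end{align*}
Here the first two triangles come from $L_{k-1}$, the third from $L_{k+1}$, and the last from step (2). The contribution of $sz'$ at $v$ is $sW_v=-W_v$.

For $v=u_{-k}$, put $r=(-k+1,k+1)$ and $t=\iota s$. The map $t$ fixes $v$ and $f_\pm$. In the same way,
\begin{align*}
W_v&=[td_+,tr,f_-]+[td_+,f_-,f_+]-[f_-,d_+,r]-[d_+,f_-,f_+]\\
&=(t-1)\bigl([d_+,r,f_-]+[d_+,f_-,f_+]\bigr).
\end{align*}
The contribution of $sz'=tz'$ at $v$ is $tW_v=-W_v$. These formulas remain valid for $k=1$ and $k=m/2-1$, when some of the triangles are zero.
\end{proof}

We make one more change, which does not affect $\partial z$. Let $i=k-1$ with $k>1$, or $i=-k-1$ with $k<m/2-1$. In these cases one of $b_\pm$ equals the corresponding $p_\pm$. If $b$ is the other one, then $L_i=a*\partial[p_+,p_-,b]$. We \emph{flip} these three simplices:
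\begin{equation}\label{eq:flip}
h_i*a*\partial[p_+,p_-,b]\quad\longmapsto\quad\partial(h_i*a)*[p_+,p_-,b].
\end{equation}
The two sides differ by the boundary of $h_i*a*[p_+,p_-,b]$, so they have the same boundary. We make the same flips in the images of $z_k$ under $\iota$ and $s$, and still call the resulting chain $z$.

\begin{lem}\label{lem:count}
The chain $z$ is a sum of $\frac{13}{4}m^2-9m$ positive simplices.
\end{lem}

\begin{proof}
We compute $V$ and apply Lemma \ref{lem:positive}. Let $w,w',w''$ lie in rows $y,y',y''$. By Lemma \ref{lem:V}(a), the value of $V$ on $[u_\alpha,u_\beta,w,w',w'']$ is
\[
\lambda(w)\,o(k,y',y'')-\lambda(w')\,o(k,y,y'')+\lambda(w'')\,o(k,y,y'),
\]
where $\lambda(x,y)=o(\alpha,\beta,x)$. For the edge $h_i$, the function $\lambda$ is $-1$ on column $i$ and $1$ on the other even columns. This gives the following values.
\begin{itemize}
\item The corner simplices and the $m/2-2$ simplices of step (3) have three vertices in row $k$, and $V=1$.
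\item If $|i|\ne k\pm1$, the four terms of $h_i*L_i$ have $V=1,2,3,2$. The first has three vertices in column $i$.
\item If $i=k+1$, then $a=p_+$. Apart from the term moved in step (2), only $h_i*[a,p_-,b_-]$ is nonzero, and it has $V=2$. If $i=-k+1$, then $a=p_-$, and the same holds for $h_i*[a,b_+,p_+]$.
\item The simplices of step (2) have $V=2$ when they are nonzero. Indeed, the chord $[u_{-k},u_{k+2}]$ has $\lambda(d_+)=-1$ and $\lambda(f_+)=1$, and the chord $[u_k,u_{-k+2}]$ has $\lambda(f_-)=-1$ and $\lambda(d_-)=1$.
\item On the right of \eqref{eq:flip}, the simplex $h_i*[p_+,p_-,b]$ has $V=2$. The other two have the three vertices $a,p_+,p_-$ in column $i$, and $V=1$ by Lemma \ref{lem:V}(b).
\end{itemize}
All these simplices are therefore positive. The indices $-k+1$ and $k-1$ together lose three terms of $L_i$; this is also true for $k=1$, when they coincide. The same holds for $k+1$ and $-k-1$. So $z_k$ has $(5m/2-6)+(m/2-2)=3m-8$ simplices, and $z'+sz'$ has $m(3m-8)$.

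There are $m^2/4-m$ simplices $G_v$. To prove them positive we may assume that $v=(x,y)\in\Omega_1$, and hence that $m\ge8$. The vertices of $G_v$ are
\[
(x,y),\quad(x+1,x+1),\quad(x-1,x-1),\quad(-y+1,y-1),\quad(-y-1,y+1).
\]
Lemma \ref{lem:positive}(c) applies unless $x+y=\pm2$ or $x-y=\pm2$. Since $x+y$ and $x-y$ differ modulo $4$, at most one of these four equations holds. In that case two vertices share a row or a column, and exactly one of the five positive terms of \eqref{eq:V} vanishes. So $V=3$ and Lemma \ref{lem:positive}(b) applies.
\end{proof}

\begin{proof}[Proof of \eqref{eq:square}]
We use a standard criterion \cite[Section 4.5]{DRS}. A set of full-dimensional simplices spanned by vertices of a polytope is a triangulation if it has two properties. First, each facet of a simplex either lies in the boundary of the polytope or is also a facet of a simplex on the opposite side. Second, some generic point lies in exactly one simplex.

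The first property follows from Lemmas \ref{lem:cycle} and \ref{lem:count}. The vertex $(0,1)$ belongs only to its own corner simplex, so generic points of $P$ near it give the second.
\end{proof}

\begin{rem}\label{rem:cover}
The binary cover in \cite[Section 4]{BDDS} takes all its apexes on the single diagonal $x=y$. It has thirteen families of $m^2/4$ simplices, named (A)--(F), (A$'$)--(F$'$) and (G). By Lemma \ref{lem:V}, the values of $|V|$ on (A)--(F) are at most $1,1,2,2,3,1$, and likewise on (A$'$)--(F$'$). A simplex of type (G) has vertices $(i,j)$, $(i-1,i-1)$, $(i+1,i+1)$, $(j-1,j-1)$, $(j+1,j+1)$. When these are distinct, \eqref{eq:V} gives $|V|=2$.

So $V$ is at most $\frac{11}{2}m^2$ on this chain, whatever signs are chosen. For $m\ge48$ this is less than $V[P]=6(m-2)^2$, and the chain does not represent the fundamental class. In our construction, the second diagonal is what makes the tetrahedra $\Lambda_v$ cancel.
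\end{rem}

\section{Small Triangulations of $P(m,n)$}\label{sec:small}

Call a list of simplices a \emph{universal triangulation} of $P(m,n)$ if it is a triangulation for every choice of the two convex polygons. Let $U(m,n)$ be the least size of such a list. Staircase triangulations are universal, so $U(m,n)\le6mn$. The triangulation of Section \ref{sec:square} is universal too, so $U(m,m)\le\frac{13}{4}m^2$ when $4$ divides $m$.

Two triangulations need not agree on a common facet. The next lemma joins them through a thin layer.

\begin{lem}\label{lem:glue}
For all $m_1,m_2,n\ge3$,
\[
U(m_1+m_2+2,n)\le U(m_1,n)+U(m_2,n)+96n .
\]
\end{lem}

\begin{proof}
Cut the $(m_1+m_2+2)$-gon into an $m_1$-gon, an $m_2$-gon, and a hexagon $H$ in which the two cuts are opposite sides. Let $Q$ be the $n$-gon.

A smallest universal triangulation of $P(m_i,n)$ has at most $30m_in$ tetrahedra. So one of its $m_i$ facets that are prisms over $Q$ contains at most $30n$ of them. Place the two triangulations, with their labels rotated, so that these facets lie over the cuts.

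Two vertices of $H$ are not on the cuts. Call the $2n$ vertices of $H\times Q$ over them \emph{free}, and order them linearly. A face of $H\times Q$ with no free vertex lies in one of the two prisms over the cuts, so it is already triangulated. Triangulate every other face, by induction on dimension, as the cone from its first free vertex over its facets that miss this vertex. As in any pulling triangulation, the results agree on common faces. They depend only on the labels, so we obtain a universal triangulation.

The number of new $4$-simplices is at most the number of tetrahedra in the boundary of $H\times Q$. A prism over an $r$-gon with a free vertex receives at most $4r-4$ tetrahedra, since this is the number of triangles in its boundary. There are four such prisms with $r=n$, and $n$ with $r=6$. The total is at most $60n+16n+20n$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:general}]
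Put $D(m,n)=U(m,n)-\frac{13}{4}mn$. By symmetry we may assume that $m\ge n$. If $n\le8$, then $D(m,n)\le48m$.

If $9\le n\le m\le n+4$, choose a multiple $k$ of $4$ with $n-8\le k\le n-5$. Applying Lemma \ref{lem:glue} once in each factor gives
\[
U(m,n)\le U(k,k)+U(m-k-2,k)+U(m,n-k-2)+96(k+m).
\]
Both $m-k-2$ and $n-k-2$ lie between $3$ and $10$. Hence $D(m,n)\le c_1n$ for an absolute constant $c_1$.

If $n\ge9$ and $m\ge n+5$, Lemma \ref{lem:glue} and the previous case give
\[
D(m,n)\le D(m-n-2,n)+(c_1+96)n .
\]
Induction on $m+n$ now proves \eqref{eq:general} with $c=c_1+96$.
\end{proof}

\section{A Lower Bound for the polytopal Gromov norm}\label{sec:lower}

In this section $m,n\ge4$. We add three kinds of corrections to $2V$. They detect adjacent rows or columns, edges of $P$, and corners of $P$.

\subsection*{Adjacent rows}
For $\epsilon=\pm1$, define an alternating function of four vertices by
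\[
\rho(v_0,v_1,v_2,v_3)=
\begin{cases}
3\epsilon X_{012}&\text{for rows }(j,j,j,j+\epsilon),\\
3\epsilon(X_{012}-X_{013})&\text{for rows }(j,j,j+\epsilon,j+\epsilon),\\
\epsilon X_{012}&\text{for rows }(j,j,j+\epsilon,l),\ l\ne j,j\pm1,
\end{cases}
\]
and $\rho=0$ if no reordering has one of these forms. By \eqref{eq:cocycle}, the second line is unchanged when the two pairs are exchanged, so $\rho$ is well defined. Let $R=\delta\rho$.

\begin{lem}\label{lem:R}
The function $R$ vanishes unless the rows of the five vertices, after reordering, have one of the following types.
\begin{enumerate}
\item[(I)] $(j,j,j,j',j'')$, with $j,j',j''$ distinct and $j'$ adjacent to $j$. Then $R=6V$ if $j''$ is also adjacent to $j$, and $R=4V$ otherwise.
\item[(II)] $(j,j,j+1,j+1,l)$, with $l\ne j,j+1$. Then $R=2V$ if $l\in\{j-1,j+2\}$, and $R=V$ otherwise.
\item[(III)] $(j,j,j+1,l,j-1)$, with $l\ne j,j\pm1$. Then
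\[
V=X_{012}-X_{013}+X_{014},\qquad R=X_{012}+X_{014}.
\]
\end{enumerate}
Moreover, $R$ is a relative cocycle and $R[P]=9n(m-2)$.
\end{lem}

\begin{proof}
Write $\rho_k$ for the value of $\rho$ on the face that omits $v_k$, so that $R=\sum(-1)^k\rho_k$.

In type I we may assume that $j'=j+1$, because reversing the order of the rows changes the signs of both $R$ and $V$. Then $V=X_{012}$ and $\rho_4=3V$. If $j''=j-1$, the only other term is $-\rho_3=3V$. Otherwise the other terms are $\rho_0-\rho_1+\rho_2=V$, by \eqref{eq:cocycle}.

In type II we have $V=X_{012}-X_{013}$ and $\rho_4=3V$. The difference $\rho_2-\rho_3$ is $-V$, except that it is zero if $l=j-1$. The difference $\rho_0-\rho_1$ is $-V$, except that it is zero if $l=j+2$. In type III the only terms are $\rho_4=X_{012}$ and $\rho_2=X_{014}$.

If at most two rows occur, then $R=0$ by \eqref{eq:cocycle}. In the remaining cases, a nonzero term comes from a row with exactly two vertices and a single vertex in the rows adjacent to it. The two faces containing these three vertices then cancel.

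In particular, $R$ vanishes on two adjacent rows. It vanishes on two adjacent columns because $X$ does. So $R$ is a relative cocycle.

We evaluate it on a staircase triangulation. Among the six simplices in a product of two triangles, each of the three rows is tripled in one simplex, and each pair of rows is doubled in one. If the triangle of rows contains two sides of the $n$-gon, these six simplices contribute $6+4+4+2+2=18$. If it contains one side they contribute $4+4+1=9$, and otherwise $0$. So each side of the $n$-gon contributes $9$ for each of the $m-2$ triangles of the $m$-gon.
\end{proof}

Let $R'$ be the transposed cocycle, so that $R'[P]=9m(n-2)$. We speak of the \emph{row type} and the \emph{column type} of a simplex, when they are defined.

\subsection*{Edges}
Let $e=\{(i,j),(i,j+1)\}$ be an edge of $P$ and let $\epsilon=\pm1$. Color the vertices of $P$ as follows:
\begin{itemize}
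\item $(i,j)$ has color $0$ and $(i,j+1)$ has color $1$;
\item the vertices of column $i+\epsilon$ have color $2$;
\item the remaining vertices of rows $j$ and $j+1$ have color $3$;
\item all other vertices have color $4$.
\end{itemize}
Call a simplex \emph{rainbow} if it has all five colors. Let $\pi_{e,\epsilon}$ be the alternating function that equals $\epsilon$ on tuples with colors $(0,1,2,3,4)$ and vanishes on simplices that are not rainbow. For an edge contained in a row, use the transposed definition. Let $\Pi$ be the sum of all $4mn$ functions $\pi_{e,\epsilon}$.

\begin{lem}\label{lem:Pi}
The function $\Pi$ is a relative cocycle, and $\Pi[P]=4mn$. If $V(\sigma)>0$, then $\Pi(\sigma)$ is the number of colorings for which $\sigma$ is rainbow, and $\Pi(\sigma)\le8$. If $V(\sigma)=0$, then $|\Pi(\sigma)|\le6$.
\end{lem}

\begin{proof}
Each $\pi_{e,\epsilon}$ is pulled back from a $4$-simplex, so it is a cocycle. A facet that does not contain $e$ misses color $0$ or $1$, and the three facets containing $e$ miss colors $2$, $3$ and $4$, respectively. So $\pi_{e,\epsilon}$ is a relative cocycle.

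On a tuple with colors $(0,1,2,3,4)$ we have $Y_{013}=0$, $Y_{014}=1$ and $X_{023}=\epsilon$. Therefore
\begin{equation}\label{eq:rainbow}
\epsilon V=1+\epsilon X_{034}Y_{012}\ge0 .
\end{equation}
So $\pi_{e,\epsilon}=1$ on every rainbow simplex with $V>0$. Take a triangulation that contains the corner simplex at $(i,j)$, spanned by this vertex and its four neighbors. That simplex is rainbow, and no other contains $(i,j)$. Hence $\pi_{e,\epsilon}[P]=1$.

A cycle of length at most five in the graph of $P$ bounds a square face or is a whole row or column. A simplex containing such a cycle has $V=0$, by Lemma \ref{lem:V}(b) and (c). So a simplex with $V>0$ contains at most four edges of $P$, and $\Pi\le8$ on it.

Now let $V(\sigma)=0$, and suppose that $\sigma$ is rainbow for both $(e,1)$ and $(e,-1)$. By \eqref{eq:rainbow}, its unique vertices in columns $i+1$ and $i-1$ both lie outside rows $j,j+1$. For $\epsilon=1$ they are $v_2$ and $v_4$, so $X_{034}=Y_{012}=1$ and $V=2$, a contradiction. Thus each edge contributes at most $1$ to $|\Pi(\sigma)|$. The graph of $P$ has no triangles, so five vertices span at most six edges.
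\end{proof}

\subsection*{Corners}
The four neighbors of a vertex $(i,j)$ span the \emph{corner tetrahedron}
\[
\tau_{ij}=[(i-1,j),(i+1,j),(i,j-1),(i,j+1)].
\]
Let $\kappa$ be the alternating function equal to $1$ on every $\tau_{ij}$ and to $0$ on all other tetrahedra. Put $\Gamma=\delta\kappa$.

\begin{lem}\label{lem:Gamma}
The function $\Gamma$ is a relative cocycle with $\Gamma[P]=0$. It vanishes on simplices that contain no corner tetrahedron. A simplex that contains one has $V\ne0$. If it is oriented so that $V>0$, then $\Gamma=1$ if it is a corner simplex, and $\Gamma=-1$ otherwise.
\end{lem}

\begin{proof}
No $\tau_{ij}$ lies in a facet, which gives the first assertion. Any three vertices of $\tau_{ij}$ determine $(i,j)$, so a simplex contains at most one corner tetrahedron. For $u=(x,y)$ outside $\tau_{ij}$ we thus have $\Gamma(\tau_{ij}*u)=1$. By Lemma \ref{lem:V}(a),
\[
V(\tau_{ij}*u)=1-\min(|x-i|,2)-\min(|y-j|,2),
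\]
where $|\cdot|$ is the cyclic distance to $0$. This is $1$ for $u=(i,j)$ and negative for every other such $u$.
\end{proof}

We now combine the corrections into one relative cocycle,
\[
\Phi=2V+R+R'-\Pi+2\Gamma .
\]

\begin{lem}\label{lem:Phi}
For every simplex $\sigma$ we have $|\Phi(\sigma)|\le8$.
\end{lem}

\begin{proof}
Orient $\sigma$ so that $V\ge0$. In type III we have $R=V+X_{013}$. So if $V=0$, then $|R|,|R'|\le1$, $|\Pi|\le6$ and $\Gamma=0$, and we are done.

Let $V\ge1$. Then $R,R'\ge0$, so $\Phi\ge2-8-2=-8$. For the upper bound, recall that $\Pi\ge0$, and that $\Gamma\le0$ except on corner simplices. By Lemmas \ref{lem:V} and \ref{lem:R}, type I forces $V=1$, type II has $V\le2$ and $R\le2V$, and type III has $R\le2$. The same holds for columns.

\smallskip
\emph{Case $V=4$.} No two vertices share a row or a column. So $R=R'=0$ and $\Phi\le8$.

\smallskip
\emph{Case $V=3$.} We have $R,R'\le2$, and there is nothing to prove unless both types are III. Order the vertices as in Lemma \ref{lem:R}(III). Then $X_{012}=X_{014}=1$ and $X_{013}=-1$. The only two vertices that can share a column are therefore $v_2$ and $v_4$, so they are $(i,j\pm1)$ for some $i$. By the transposed argument, the two vertices in row $j$ are $(i\pm1,j)$. Thus $\Gamma=-1$ and $\Phi\le6+2+2-2=8$.

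\smallskip
\emph{Case $V=2$.} We may assume that $R\ge R'$ and $R+R'>4$. Then the row type is II, $R=4$ and $R'>0$. Since $X_{012}-X_{013}=2$, the two doubled rows give crossing chords of the $m$-gon. In particular, their four vertices occupy four distinct columns. So the column type is III and $R'\le2$.

The fifth vertex shares a column $i$ with one of these four, and both columns $i\pm1$ are occupied. Because the chords cross, those columns are occupied by the two vertices of the other doubled row. So, for some $j$ and some $\eta=\pm1$, the vertices of $\sigma$ are
\[
(i-1,j),\quad(i+1,j),\quad(i,j+\eta),\quad w,\quad v_4,
\]
where $w$ is in row $j+\eta$. Since $R=2V$, the vertex $v_4$ is $(i,j-\eta)$ or $(i,j+2\eta)$. In the first case $\Gamma=-1$. In the second case $\sigma$ is rainbow for both colorings of the edge $\{(i,j+\eta),v_4\}$, so $\Pi\ge2$. Either way, $\Phi\le4+4+2-2=8$.

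\smallskip
\emph{Case $V=1$.} We must show that $R+R'-\Pi+2\Gamma\le6$.

Suppose first that both types are I. Then three vertices lie in a row $j$, three lie in a column $i$, and $(i,j)$ is one of them. Let $\sigma$ contain $p$ of the vertices $(i\pm1,j)$ and $q$ of the vertices $(i,j\pm1)$, so that $p,q\in\{1,2\}$. Then $R=2+2q$ and $R'=2+2p$. Each pair of vertices $(i+\epsilon,j)$ and $(i,j+\eta)$ of $\sigma$ gives two colorings for which $\sigma$ is rainbow: that of the edge $\{(i,j),(i,j+\eta)\}$ with sign $\epsilon$, and that of the edge $\{(i,j),(i+\epsilon,j)\}$ with sign $\eta$. Hence $\Pi\ge2pq$, and
\[
R+R'-\Pi\le6-2(p-1)(q-1).
\]
This suffices, because $\Gamma=1$ only when $p=q=2$.

Otherwise $\sigma$ is not a corner simplex, and we may assume that the column type is not I. Then $R'\le2$, and we are done unless $R=6$ and $R'>0$. So $\sigma$ consists of three vertices in row $j$ and two vertices $w_\pm$ in rows $j\pm1$. We show that $R'\le\Pi-2\Gamma$. There are three possibilities.
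\begin{enumerate}
\item The column type is II, with doubled columns $i$ and $i+1$. Each of them contains one of $w_\pm$ and one vertex of row $j$. Then $\sigma$ is rainbow for both colorings of the edge $\{(i,j),(i+1,j)\}$, so $\Pi\ge2$.
\item The column type is III, and the doubled column $i$ contains $w_+$ and $w_-$. Then $\sigma$ contains $\tau_{ij}$, so $\Gamma=-1$.
\item The column type is III, and the doubled column contains $(i,j)$ and $w_\eta$. At least one of the vertices in columns $i\pm1$ lies in row $j$; call it $(i+\epsilon,j)$. Its term in $R'$ vanishes, so $R'\le1$. Consider the coloring of the edge $\{(i,j),w_\eta\}$ with sign $\epsilon$. The vertex $(i+\epsilon,j)$, the third vertex of row $j$, and $w_{-\eta}$ have colors $2$, $3$ and $4$. So $\Pi\ge1$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By Lemmas \ref{lem:V}(e), \ref{lem:R}, \ref{lem:Pi} and \ref{lem:Gamma},
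\begin{align*}
\Phi[P]&=12(m-2)(n-2)+9n(m-2)+9m(n-2)-4mn\\
&=26mn-42(m+n)+48 .
\end{align*}
By Lemmas \ref{lem:duality} and \ref{lem:Phi}, $\|P\|\ge\Phi[P]/8$.
\end{proof}

\begin{rem}
We have not determined the linear term. For $m$ divisible by $4$, our results give
\[
\frac{13}{4}m^2-\frac{21}{2}m+6\le\|P(m,m)\|\le T(m,m)\le\frac{13}{4}m^2-9m .
\]
The gap comes from $6m-24$ simplices of $z$ next to the two diagonals. They are the two simplices with $V=1$ in each of the $2m-8$ flips, and the $2m-8$ simplices $G_v$ with $V=3$. On these $\Phi=6$, and on every other simplex of $z$ we have $\Phi=8$.
\end{rem}

\end{document}
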